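\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of Singularity for the Muskat Problem]
{A Short Proof of Stable Regime Singularity \\ for the Muskat Problem on the Half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zlato\v s proved that a Muskat interface on the half-plane becomes singular in finite time if it touches the bottom, has slope at most $\frac3{10}$, and is either periodic and non-constant or an $H^3$ perturbation of a positive constant. We give a short proof, which also allows slopes up to $\sqrt3$. The variational analysis at the core of the original argument is replaced by one identity, which expresses the decay rate of the maximal slope as the integral of an explicit non-negative function. The potential energy estimate is replaced by an elementary monotonicity property of the areas between the interface and horizontal lines.
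\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{S1}

In the {\it Muskat problem} \cite{Muskat}, a porous medium is filled with two incompressible fluids of densities $\rho_1>\rho_0$, which do not mix and are set in motion by gravity. When their viscosities are equal, the density $\rho$, velocity $u$, and pressure $p$ satisfy, in suitable units,
\begin{equation} \label{1.1}
\rho_t+u\cdot\nabla\rho=0, \qquad u=-\nabla p-(0,\rho), \qquad \nabla\cdot u=0.
\end{equation}
One speaks of the {\it stable regime} when the fluids are separated by a graph and the heavier one is underneath. On the plane, this regime is locally well-posed in $H^3$ \cite{CG1}. Some interfaces leave it by turning over \cite{CCFGL}, and can subsequently lose smoothness \cite{CCFG}.

On the half-plane $\R\times\R^+$, smoothness can be lost without any turning. This was discovered by Zlato\v s, who built a local theory for interfaces that may touch the impermeable bottom \cite{Z1}, and then showed that large classes of them develop singularities while their slopes stay in $[-\frac3{10},\frac3{10}]$ \cite[Theorem 1.2]{Z2}. Our purpose is to give a simpler proof of the latter theorem. We take from \cite{Z1} the same local theory that \cite{Z2} does, and use no result of \cite{Z2}.

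The main difficulty is a maximum principle for the slope. On the plane, C\'ordoba and Gancedo \cite{CG2} obtained one for slopes up to 1, by evaluating the equation for the slope at a point where it is maximal. Their condition was relaxed to one-sided ones in \cite{DLL,Cameron}, and interfaces in a strip that keep away from its boundary were treated in \cite{CGO}. On the half-plane, the integrand produced by this method changes sign. In \cite{Z2} the integral is therefore minimized over all non-negative functions with the given Lipschitz bound. An existence argument, first variations, and a long case analysis show that wedges $|b+ax|$ are the only minimizers, and that the minimum is zero.

We instead subtract an exact derivative from the integrand, after which it has a sign at every point (see Lemma \ref{L.4.1}). The whole maximum principle then comes down to
\[
(s-a)^2\,(s^2+2as+3)\ge0 \qquad \text{for all $s\in\R$ and $|a|\le\sqrt3$}.
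\]
This is the classical device of a null Lagrangian from the calculus of variations. We owe the right choice to Zlato\v s's identification of the minimizers, since we found it by requiring the new integrand to vanish identically on his wedges. The resulting formula is also related to the representation of the planar slope equation as a nonlocal diffusion, used by Cameron \cite{Cameron}, although our kernel is different.

The identity also shortens the remainder of the proof. In \cite{Z2}, finiteness of the lifespan is derived from a lower bound on the dissipation of potential energy, extending the planar result of \cite{CCGS}. Here no such bound is needed, because the identity forces the slope of a global solution to tend to zero. An almost flat interface that touches the bottom must stay close to it on a long interval. We exclude this by showing that the amount of the lighter fluid below any given height cannot grow.

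\vskip 3mm
\noindent
{\bf Basic setup and local well-posedness.}
Let the heavier fluid occupy $\{0<x_2<f(x_1,t)\}$, impose $u_2=0$ on the bottom, and normalize $\rho_1-\rho_0=2\pi$. As shown in \cite{Z1}, the system \eqref{1.1} then reduces to
\begin{equation} \label{1.2}
f_t(x,t)=PV\int_\R \sum_\pm \frac{y\,(f_x(x,t)\pm f_x(x-y,t))}{y^2+(f(x,t)\pm f(x-y,t))^2}\,dy .
\end{equation}
Here $PV\int_\R$ is the limit as $\eps\to0$ of integrals over $Y_\eps:=\{\eps<|y|<\eps^{-1}\}$. We use the notation
\[
\|g\|_{\tilde H^3}:=\sum_{j=0}^3\sup_{x\in\R}\|g^{(j)}\|_{L^2([x-1,x+1])},
\qquad
\|g\|_{\dot C^\gamma}:=\sup_{x\neq y}\frac{|g(x)-g(y)|}{|x-y|^\gamma},
\]
and $\|g\|_{C^{m,\gamma}}:=\sum_{j=0}^m\|g^{(j)}\|_{L^\infty}+\|g^{(m)}\|_{\dot C^\gamma}$. By Sobolev embedding, $\|g\|_{C^{2,1/2}}\le C\|g\|_{\tilde H^3}$. The next theorem, which defines the solutions under discussion, is the only result that we quote.

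\begin{theorem}[{\cite[Theorems 1.1 and 1.2(ii)]{Z1}}] \label{T.1.1}
For each $0\le\psi\in\tilde H^3(\R)$ there are $T_\psi\in(0,\infty]$ and a unique classical solution $f\ge0$ of \eqref{1.2} on $\R\times[0,T_\psi)$ with $f(\cdot,0)=\psi$ and
\begin{equation} \label{1.3}
\sup_{t\in[0,T]}\big(\|f(\cdot,t)\|_{\tilde H^3}+\|f_t(\cdot,t)\|_{W^{1,\infty}}\big)<\infty
\qquad\text{for all $T<T_\psi$},
\end{equation}
and they have the following properties.

(i) If $\psi-\psi_\infty\in H^3(\R)$ for a constant $\psi_\infty$, then $f(\cdot,t)-\psi_\infty\in H^3(\R)$ for all $t<T_\psi$.

(ii) If $\inf\psi=0$, then $\inf f(\cdot,t)=0$ for all $t<T_\psi$.

(iii) If $T_\psi<\infty$, then $\int_0^{T_\psi}\|f_x(\cdot,t)\|_{C^{1,\gamma}}^4\,dt=\infty$ for all $\gamma\in(0,1]$.
\end{theorem}

\vskip 3mm
\noindent
{\bf Main results.}
From now on, $\psi$, $T_\psi$, and $f$ are as in Theorem \ref{T.1.1}. We consider the two classes of data from \cite{Z2}, and attach a spatial domain $S$ to each.
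\begin{itemize}
\item[(I)] $\psi$ has a period $\nu>0$, and $S:=\R/\nu\Z$. By uniqueness, $f(\cdot,t)$ also has period $\nu$.
\item[(II)] $\psi-\psi_\infty\in H^3(\R)$ for a constant $\psi_\infty>0$, and $S:=\R$.
\end{itemize}

\begin{theorem} \label{T.1.2}
Assume (I) or (II), as well as $\min\psi=0\not\equiv\psi$ and $\|\psi'\|_{L^\infty}\le\sqrt3$. Then $T_\psi<\infty$, and for all $\gamma\in(0,1]$ we have
\begin{equation} \label{1.4}
\|f_x\|_{L^\infty(\R\times[0,T_\psi))}\le\|\psi'\|_{L^\infty}
\qquad\text{and}\qquad
\int_0^{T_\psi}\|f_{xx}(\cdot,t)\|_{\dot C^\gamma}^4\,dt=\infty .
\end{equation}
\end{theorem}

{\it Remark.} The case $\|\psi'\|_{L^\infty}\le\frac3{10}$ gives \cite[Theorem 1.2]{Z2}. We do not know whether $\sqrt3$ is optimal.
\smallskip

Theorem \ref{T.1.2} follows from two monotonicity results. The first concerns the maximal slope
\[
M(t):=\|f_x(\cdot,t)\|_{L^\infty}.
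\]
By \eqref{1.3}, both $f$ and $f_x$ are Lipschitz in $t\in[0,T]$ for each $T<T_\psi$, uniformly in $x$. In particular, $M$ is locally Lipschitz.

\begin{theorem} \label{T.1.3}
If $M(0)\le\sqrt3$, then $M$ is non-increasing, and for almost all $t\in[0,T_\psi)$,
\begin{equation} \label{1.5}
66\,\|f(\cdot,t)\|_{L^\infty}\,M'(t)\le-M(t)^4 .
\end{equation}
\end{theorem}

The second concerns the area enclosed by the interface on either side of the line $\{x_2=k\}$. It holds without any restriction on the slope.

\begin{theorem} \label{T.1.4}
Let $k>0$ and $\sigma\in\{-1,1\}$. Assume either (I), or (II) with $\sigma(\psi_\infty-k)<0$. Then
\[
E(t):=\int_S\big(\sigma(f(x,t)-k)\big)_+\,dx
\]
is finite and non-increasing on $[0,T_\psi)$.
\end{theorem}

{\it Remarks.}
1. For slopes up to $\frac3{10}$, monotonicity of $M$ is \cite[Theorem 1.3(ii)]{Z2}. That result also covers unbounded interfaces, which play no role in the singularity theorem and are not considered here.
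\smallskip

2. Theorem \ref{T.1.4} contains the bound $f\le\|\psi\|_{L^\infty}$, which is also in \cite{Z1}. For the one-phase problem, monotonicity of integrals of convex functions of the height can be found in \cite{Alazard}.
\smallskip

Section \ref{S2} deduces Theorem \ref{T.1.2} from the other two results, and Section \ref{S3} proves Theorem \ref{T.1.4}. In Section \ref{S4} we state the key identity and obtain Theorem \ref{T.1.3} from it. The identity is verified in Section \ref{S5}.

\section{Proof of Theorem \ref{T.1.2}} \label{S2}

Theorem \ref{T.1.3} gives the first part of \eqref{1.4}, and Theorem \ref{T.1.4} with $\sigma=1$ and all $k>\|\psi\|_{L^\infty}$ gives $f\le\|\psi\|_{L^\infty}$.

Now let $\sigma=-1$ and fix $k>0$, with $k<\psi_\infty$ in case (II). Choose $L>0$ with $E(0)<kL$ as follows: in case (I) take $L:=\nu$, which works because $0\le\psi\not\equiv0$, and in case (II) take any large $L$. By Theorem \ref{T.1.1}(i,ii), each $f(\cdot,t)$ has a zero $x_t$. Then $f(x_t+x,t)\le M(t)|x|$, so
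\[
E(0)\ge E(t)\ge\int_{-L/2}^{L/2}\big(k-M(t)|x|\big)\,dx=kL-\frac{L^2}4M(t).
\]
Therefore $M(t)\ge\mu:=4L^{-2}(kL-E(0))>0$ for all $t<T_\psi$. On the other hand, \eqref{1.5} yields $(M^{-3})'\ge(22\|\psi\|_{L^\infty})^{-1}$ almost everywhere. Hence
\[
T_\psi\le22\,\|\psi\|_{L^\infty}\,\mu^{-3}<\infty .
\]

Finally, every unit interval contains a point where $|f_{xx}(\cdot,t)|\le2M(t)$, by the mean value theorem. Thus $\|f_x(\cdot,t)\|_{C^{1,\gamma}}\le3M(0)+2\|f_{xx}(\cdot,t)\|_{\dot C^\gamma}$, and the second part of \eqref{1.4} follows from Theorem \ref{T.1.1}(iii). \qed

\section{Proof of Theorem \ref{T.1.4}} \label{S3}

As in \cite{CG2,Z2}, we write the integrand in \eqref{1.2} as an $x$-derivative. For $0\le g\in C^{2,1/2}(\R)$ and $y\neq0$, let
\[
r_\pm(x,y):=g(x)\pm g(x-y)
\qquad\text{and}\qquad
\Theta_g(x,y):=\sum_\pm\arctan\frac{r_\pm(x,y)}y .
\]
Then $\partial_x\Theta_g=\sum_\pm y\,\partial_xr_\pm/(y^2+r_\pm^2)$, so \eqref{1.2} reads $f_t=PV\int_\R\partial_x\Theta_{f(\cdot,t)}\,dy$. We have
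\begin{equation} \label{3.1}
\left|\partial_x\Theta_g(x,y)-\frac{2g'(x)}y\chi_{\{|y|\ge1\}}\right|\le C\min\{|y|^{-1/2},|y|^{-3}\},
\end{equation}
with $C$ depending only on a bound for $\|g\|_{C^{2,1/2}}$. For $|y|\ge1$ this holds because $y/(y^2+r_\pm^2)=y^{-1}+O(|y|^{-3})$ and $r_++r_-=2g(x)$. For $|y|<1$ it follows from
\[
|\partial_xr_-|\le C|y|,\qquad |\partial_xr_+|\le C\sqrt{r_+},\qquad y^2+r_+^2\ge|y|^{3/2}\sqrt{r_+},
\]
where the middle bound is the standard inequality $(h')^2\le2\|h''\|_{L^\infty}h$ for $h\ge0$.

Let $U_t:=\{x\in S\,|\,\sigma(f(x,t)-k)>0\}$. In case (II) we have $f(x,t)\to\psi_\infty$ as $|x|\to\infty$, and this is locally uniform in $t$ because of the bound on $f_t$ in \eqref{1.3}. So in both cases the sets $U_t$ are bounded, locally uniformly in $t$. Hence $E$ is finite and locally Lipschitz, and $E'(t)=\sigma\int_{U_t}f_t\,dx$ for almost all $t$. Fix such a $t$, and put $g:=f(\cdot,t)$ and $U:=U_t$.

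Since $g=k$ on $\partial U$, the function
\[
\Phi(x,y):=\sum_\pm\arctan\frac{k\pm g(x-y)}y
\]
equals $\Theta_g(x,y)$ for $x\in\partial U$. Integration over each component of $U$ gives $\int_U\partial_x\Theta_g\,dx=\int_U\partial_x\Phi\,dx$ for all $y\ne0$ (both sides vanish if $U$ is the whole circle). By \eqref{3.1} and dominated convergence,
\begin{equation} \label{3.2}
E'(t)=\sigma\lim_{\eps\to0}\int_U\int_{Y_\eps}\partial_x\Phi(x,y)\,dy\,dx .
\end{equation}
Let $P(y,r):=r/(y^2+r^2)$, so that $\int_\R P(y,r)\,dy=\pi\sgn r$ and
\[
\partial_x\Phi=-\partial_y\Phi-\sum_\pm P\big(y,k\pm g(x-y)\big).
\]
For $x\in U$ we have $k+g(x)>0$ and $\sgn(k-g(x))=-\sigma$. Therefore
\[
-\int_{Y_\eps}\partial_y\Phi\,dy=\Phi(x,\eps)-\Phi(x,-\eps)+O(\eps)\to\pi-\sigma\pi=\int_\R P(y,2k)\,dy-\sigma\pi
\]
boundedly as $\eps\to0$. This turns \eqref{3.2} into
\begin{equation} \label{3.3}
E'(t)=-\pi|U|+\lim_{\eps\to0}\int_U\int_{Y_\eps}\sigma D\big(y,g(x-y)\big)\,dy\,dx,
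\end{equation}
where
\[
D(y,b):=P(y,2k)-P(y,k+b)-P(y,k-b).
\]

The function $P(y,\cdot)$ is odd, and it is subadditive on $[0,\infty)$ because $P(y,r)/r$ decreases in $r>0$. Writing $2k=(k+b)+(k-b)$ shows that $D\le0$ for $b\in[0,k]$, and writing $k+b=2k+(b-k)$ shows that $D\ge0$ for $b\ge k$. Also, $\int_\R D(y,b)\,dy=\pi\sgn(b-k)$ for $b\ge0$. So $\int_\R(\sigma D(y,b))_+\,dy$ equals $\pi$ when $\sigma(b-k)>0$, and vanishes otherwise. The double integral in \eqref{3.3} is thus at most
\[
\int_\R\int_S\big(\sigma D(y,g(x-y))\big)_+\,dx\,dy=\int_S\int_\R\big(\sigma D(y,g(x))\big)_+\,dy\,dx=\pi|U|,
\]
and $E'(t)\le0$ follows. \qed

\section{Proof of Theorem \ref{T.1.3}} \label{S4}

We first differentiate \eqref{1.2} on the set $\{f>0\}$. In the notation of Section \ref{S3},
\[
\partial_x^2\Theta_g=\sum_\pm\left[\frac{y\,\partial_x^2r_\pm}{y^2+r_\pm^2}-\frac{2y\,r_\pm(\partial_xr_\pm)^2}{(y^2+r_\pm^2)^2}\right].
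\]
If $g(x)>0$, it follows that
\begin{equation} \label{4.1}
\left|\partial_x^2\Theta_g(x,y)-\frac{2g''(x)}y\chi_{\{|y|\ge1\}}\right|\le C\min\{|y|^{-1/2},|y|^{-3}\},
\end{equation}
where $C$ now also depends on a positive lower bound for $g(x)$. Indeed, the case $|y|\ge1$ is the same as in \eqref{3.1}, while for $|y|<1$ we use $r_+\ge g(x)$, $|\partial_xr_-|\le C|y|$, and $|\partial_x^2r_-|\le C|y|^{1/2}$. So when $g(0)>0$, we may define
\[
Q(g):=PV\int_\R\partial_x^2\Theta_g(0,y)\,dy .
\]
By \eqref{4.1} and dominated convergence, $Q(g_n)\to Q(g)$ whenever $g_n\ge0$ are bounded in $C^{2,1/2}(\R)$ and converge to $g$ locally uniformly (and hence in $C^2_{\rm loc}$). The same bound allows differentiation under the integral sign in \eqref{1.2}. Thus on $\{f>0\}$ we have
\begin{equation} \label{4.2}
\partial_tf_x(x,t)=\partial_xf_t(x,t)=Q\big(f(x+\cdot,t)\big),
\end{equation}
where the first equality holds because the right-hand side is continuous in $(x,t)$.

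The following lemma evaluates $Q$ at a point of maximal slope.

\begin{lemma} \label{L.4.1}
Let $0\le g\in C^{2,1/2}(\R)$ and $g'(0)=\|g'\|_{L^\infty}=a>0$ (so that $g(0)>0$). Then
\begin{equation} \label{4.3}
Q(g)=-\sum_\pm\int_\R\big(a\mp g'(-y)\big)\,K_a\!\left(\frac{g(0)\pm g(-y)}y\right)\frac{dy}{y^2},
\end{equation}
where
\[
K_a(s):=\frac{(s-a)^2\,\big[(s+a)^2+3-a^2\big]}{(1+a^2)(1+s^2)^2}.
\]
\end{lemma}

Suppose that $a\le\sqrt3$ in the lemma. Then $K_a\ge0$, and the two weights $a\mp g'(-y)$ are non-negative and add up to $2a$. For $|y|\ge R:=4\|g\|_{L^\infty}/a$, both arguments of $K_a$ lie in $[-\frac a2,\frac a2]$, and on this interval
\[
K_a(s)\ge\frac{\frac{a^2}4\cdot\frac34}{4\cdot(\frac74)^2}\ge\frac{a^2}{66}.
\]
Keeping only these $y$ in \eqref{4.3}, we get
\begin{equation} \label{4.4}
Q(g)\le-2a\cdot\frac{a^2}{66}\cdot\frac2R=-\frac{a^4}{66\,\|g\|_{L^\infty}}.
\end{equation}

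We now claim that at each time $t$ with $a:=M(t)\in(0,\sqrt3]$,
\begin{equation} \label{4.5}
\limsup_{h\to0^+}\frac{M(t+h)-M(t)}h\le-\frac{a^4}{66\,\|f(\cdot,t)\|_{L^\infty}}.
\end{equation}
Take $h_n\to0^+$ along which the upper limit is attained, and points $x_n$ with
\[
|f_x(x_n,t+h_n)|\ge M(t+h_n)-h_n^2 .
\]
Since \eqref{1.2} is invariant under $x\mapsto-x$, we can pass to a subsequence and assume that $f_x(x_n,t+h_n)>0$. Then $f_x(x_n,\tau)\to a$ uniformly in $\tau\in[t,t+h_n]$. As $f\ge0$, this forces $f(x_n,\tau)>0$ for these $\tau$ and all large $n$. So \eqref{4.2} and the mean value theorem provide $\tau_n\in(t,t+h_n)$ such that $g_n:=f(x_n+\cdot,\tau_n)$ satisfies
\[
\frac{M(t+h_n)-M(t)}{h_n}\le\frac{f_x(x_n,t+h_n)-f_x(x_n,t)}{h_n}+h_n=Q(g_n)+h_n .
\]
By \eqref{1.3} and the Arzel\`a--Ascoli theorem, a subsequence of $g_n$ converges in $C^2_{\rm loc}$ to some $g\in C^{2,1/2}(\R)$, with $0\le g\le\|f(\cdot,t)\|_{L^\infty}$ and $g'(0)=\|g'\|_{L^\infty}=a$. Along this subsequence $Q(g_n)\to Q(g)$, and \eqref{4.4} proves \eqref{4.5}.

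If $M(t_1)>\sqrt3$ for some $t_1$, then \eqref{4.5} would fail at the last time $t<t_1$ with $M(t)=\sqrt3$. Hence $M\le\sqrt3$ on $[0,T_\psi)$, and \eqref{4.5} applies whenever $M(t)>0$. Since $M'=0$ almost everywhere on $\{M=0\}$, we conclude that $M'\le0$ and \eqref{1.5} hold almost everywhere. \qed

\section{Proof of Lemma \ref{L.4.1}} \label{S5}

Let $z_\pm:=y+ir_\pm(x,y)$, and
\[
w:=1+ia,\qquad \lambda:=\frac{w^2}{\bar w}=\frac{w^3}{1+a^2}.
\]
We evaluate $z_\pm$ and their derivatives at $x=0$, and write $z_\pm'$ for $\partial_yz_\pm$. Because $g'(0)=a$ and $g''(0)=0$, we have
\[
\partial_xz_\pm=w-z_\pm',\qquad \partial_x^2z_\pm=z_\pm'',\qquad z_\pm'-\bar w=i\big(a\mp g'(-y)\big).
\]
Using $\lambda\bar w=w^2$, we find for $z=z_\pm$ and $y\ne0$ that
\begin{equation} \label{5.1}
\partial_x^2\log z=\frac{z''}z-\frac{(w-z')^2}{z^2}=\left(\frac{z'-2w+\lambda}z\right)'+(z'-\bar w)\,\frac\lambda{z^2}.
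\end{equation}
The kernel $K_a$ arises from the last term. Indeed, for all $s\in\R$,
\begin{align*}
(1+s^2)^2-\re\big[w^3(1-is)^2\big]&=(1+s^2)^2-(1-3a^2)(1-s^2)-2(3a-a^3)s\\
&=(s-a)^2(s^2+2as+3),
\end{align*}
and division by $(1+a^2)(1+s^2)^2$ gives
\begin{equation} \label{5.2}
\re\frac\lambda{(1+is)^2}=\frac1{1+a^2}-K_a(s).
\end{equation}

Now $\partial_x^2\Theta_g=\im\sum_\pm\partial_x^2\log z_\pm$, and $z_\pm=y(1+is_\pm)$ with $s_\pm:=(g(0)\pm g(-y))/y$. We take imaginary parts in \eqref{5.1}, sum over both signs, and use \eqref{5.2} together with $\sum_\pm(a\mp g'(-y))=2a$. The result is
\begin{equation} \label{5.3}
\partial_x^2\Theta_g(0,y)=G'(y)-\sum_\pm\big(a\mp g'(-y)\big)\frac{K_a(s_\pm)}{y^2},
\end{equation}
where
\[
G(y):=\im\frac{z_+'-2w+\lambda}{z_+}+\left[\im\frac{z_-'-2w+\lambda}{z_-}-\frac{2a}{(1+a^2)\,y}\right].
\]

It remains to integrate \eqref{5.3}. Clearly $G(y)\to0$ as $|y|\to\infty$. The first term of $G$ is continuous at $y=0$ because $z_+(0)=2ig(0)\neq0$. Next, $g\in C^{2,1/2}(\R)$ and $g''(0)=0$ yield
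\begin{equation} \label{5.4}
g'(-y)=a+O(|y|^{3/2})\qquad\text{and}\qquad s_-=a+O(|y|^{3/2})
\end{equation}
as $y\to0$. That is, $z_-'$ and $z_-/y$ are both $w+O(|y|^{3/2})$, and so
\[
\im\frac{z_-'-2w+\lambda}{z_-}=\frac1y\im\frac\lambda w+O(|y|^{1/2})=\frac{2a}{(1+a^2)\,y}+O(|y|^{1/2}).
\]
Hence $G$ extends continuously to $y=0$, and $\int_{Y_\eps}G'(y)\,dy\to0$ as $\eps\to0$. Both terms of the sum in \eqref{5.3} are integrable on $\R$, by \eqref{5.4} and boundedness of $K_a$. Integrating \eqref{5.3} over $Y_\eps$ and letting $\eps\to0$ therefore proves \eqref{4.3}. \qed

\end{document}
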